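\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\UW}{UW}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Local and global Urysohn width via the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balitskiy and Berdnikov answered a question of Guth by constructing closed Riemannian $n$-manifolds of large $(n-1)$-width whose unit balls have arbitrarily small $1$-width. We give a short elementary proof of their theorem. Our manifold is cut out of a flat torus by $n-1$ explicit equations. The local estimate comes from the pigeonhole principle, and the global one from the Poincar\'e--Miranda theorem. We also reprove their two accompanying results on manifolds of restricted topology.
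\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Guth~\cite{guth17} proved, confirming a conjecture of Gromov~\cite{gromov83}, that a closed Riemannian $n$-manifold is close to an $(n-1)$-dimensional complex as soon as its unit balls have small enough volume. Liokumovich, Lishak, Nabutovsky, and Rotman~\cite{llnr} extended this to metric spaces, and Papasoglu~\cite{papasoglu} found a short proof. Closeness to a complex is understood here in the following sense.

\begin{definition}
\label{def:width}
For a compact metric space $X$, the \emph{Urysohn $d$-width} $\UW_d(X)$ is the infimum of those $D$ for which $X$ has a finite closed cover of multiplicity at most $d+1$ by sets of diameter at most $D$.
\end{definition}

It is classical that one gets the same number from open covers, or from the fibers of continuous maps to $d$-dimensional simplicial complexes; see~\cite[Section~1]{bb22}. Subsets of a Riemannian manifold are measured with the distance function of that manifold.

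Guth asked whether width can take the place of volume in his hypothesis.

\begin{question}[{\cite[Question~5.3]{guth17}}]
Does a sufficiently small bound on the $q$-width of all unit balls of a Riemannian manifold give a bound on its $q'$-width, for some $q' \ge q$?
\end{question}

The main theorem of Balitskiy and Berdnikov says that it does not, even for $q=1$ and $q'=n-1$.

\begin{theorem}[{\cite[Theorem~1.4]{bb21}}]
\label{thm:main}
Given $n \ge 1$ and $\eps>0$, one can find a closed connected Riemannian $n$-manifold $M$ with $\UW_{n-1}(M) \ge 1$ and with $\UW_1(B) < \eps$ for every unit ball $B \subset M$.
\end{theorem}

The proof in~\cite{bb21} is the only one we know of that works in all dimensions. It builds a periodic colored triangulation of $\R^{2n-1}$, represents the space as a local join of $n$ graphs, and perturbs a projection by the join map. The zero set of the resulting map is made smooth by a further perturbation. Its width is bounded from below using Poincar\'e duality and Gromov's fiber contraction lemma. For $n=2$ one can also use the periodic surface of~\cite{abp}, adapted from~\cite{abg}, whose width is again estimated by fiber contraction.

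We keep the general plan of~\cite{bb21}, which was inspired by~\cite[Example~H$_1''$]{gromov88}: the manifold is a level set in dimension $2n-1$, and different parts of it are close to different graphs. What is new is the system~\eqref{eq:main} that defines the manifold, and each required property can be read off that system. The level set is smooth because $3/2$ is not an integer. Its local width is small because $2n-1$ coordinates cannot form $n$ disjoint pairs. Its global width is large because each equation changes sign across a cube. No triangulation, join, smoothing, homology, or fiber contraction is involved, and the one topological input is Brouwer's fixed point theorem. The equations also give an explicit bound on \emph{intrinsic} diameters, a point left implicit in~\cite{bb21}. Applying the pigeonhole principle to diagonally shifted cubical grids is an old device of Kolmogorov~\cite{kolmogorov} and Ostrand~\cite{ostrand}.

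Sections~\ref{sec:below} and~\ref{sec:main} contain the whole proof of Theorem~\ref{thm:main}. As a supplement, Section~\ref{sec:topology} treats the other two theorems of~\cite{bb21}.

\begin{theorem}[{\cite[Theorem~1.5]{bb21}}]
\label{thm:ball}
Let $\eps>0$ and $\ell = \lceil \log_2(n+1) \rceil$. The $n$-torus, the $n$-sphere, and the $n$-ball each carry a Riemannian metric of $(n-1)$-width at least $1$ whose unit balls have $\ell$-width less than $\eps$.
\end{theorem}

\begin{theorem}[{cf.~\cite[Theorem~1.3]{bb21}}]
\label{thm:betti}
If all unit balls of a closed connected Riemannian manifold $M$ have $1$-width less than $1/15$, then $\UW_1(M) \le \frac45(\beta+1)$, where $\beta = \dim H^1(M;\R)$.
\end{theorem}

The bound in~\cite{bb21} is $\UW_1(M) < \dim H_1(M;\Z/2)+1$, which follows since $\beta \le \dim H_1(M;\Z/2)$.

\section{Bounding the width of a zero set}
\label{sec:below}

Let $P \subset \R^N$ be a product of $N$ compact intervals. Write $P_i^-$ and $P_i^+$ for the facets on which $x_i$ is smallest and largest. We say that a continuous function on $P$ \emph{changes sign in direction $i$} if it is $\ge 0$ on $P_i^-$ and $\le 0$ on $P_i^+$.

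The \textbf{Poincar\'e--Miranda theorem} (see~\cite{kulpa}) states that if $f_i$ changes sign in direction $i$ for $i = 1, \ldots, N$, then $f = (f_1, \ldots, f_N)$ has a zero. It is Brouwer's theorem applied to the map sending $x$ to the point of $P$ nearest to $x+f(x)$. We need the following consequence, a form of the classical fact about intersections of partitions in a cube (compare~\cite[Chapter~1]{engelking}).

\begin{lemma}
\label{lem:zeroset}
Let $m<N$, let $f_i$ change sign in direction $i$ for $i = 1, \ldots, m$, and let $Z \subset P$ be the set of their common zeros. Then every finite open cover of $Z$ of multiplicity at most $N-m$ has a member that meets two opposite facets of $P$.
\end{lemma}

\begin{proof}
Suppose not. For each member $U$, let $\varphi_U \colon P \to \R$ be the distance to the closed set formed by $Z \setminus U$ and all the facets that $U$ misses. Choose vectors $v_U \in \R^{N-m}$, with coordinates numbered $m+1, \ldots, N$, so that coordinate $i$ of $v_U$ is positive if $U$ meets $P_i^-$ and negative otherwise. These conditions are open, so we may also require any $N-m$ or fewer of the $v_U$ to be linearly independent. Put
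\[
(f_{m+1}, \ldots, f_N) = \sum_U \varphi_U v_U .
\]
On a given facet, only the sets $U$ that meet it contribute to the sum. Hence $f_i$ changes sign in direction $i$ for $i>m$ too, and $f_1, \ldots, f_N$ have a common zero $x$. As $x \in Z$, we have $\varphi_U(x) \neq 0$ exactly when $x \in U$, which holds for at least one and at most $N-m$ members. This contradicts linear independence.
\end{proof}

\section{Explicit manifolds of small local width}
\label{sec:main}

\subsection{The equations}

For $n=1$ a long circle proves Theorem~\ref{thm:main}, so let $n \ge 2$. Put $N = 2n-1$, and let $R$ be a positive multiple of $n$. Take the smooth bump
\[
b(t) = \exp\frac{t^2}{4t^2-1} \quad \text{for } |t|<\tfrac12, \qquad b(t) = 0 \quad \text{otherwise}.
\]
It rises from $0$ to $b(0)=1$ and falls back to $0$, and $b'(t) \ne 0$ for $0<|t|<\frac12$. Define
\[
h_j(t) = \sum_{k \in \Z} b(t-j-kn) \quad (0 \le j \le n-1), \qquad w(t) = \sum_{k \in \Z} (-1)^k\, b(t-kR).
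\]
Say that $t$ has \emph{color} $j$ if $h_j(t)>0$. A number has at most one color, $0 \le h_j \le 1$, and $h_j = 1$ on $j+n\Z$.

Let $M$ be the subset of the flat torus $T = (\R/2R\Z)^{N}$ given by
\begin{equation}
\label{eq:main}
G_j(x) := \sum_{i=1}^{N} h_j(x_i) + 2n\, w(x_j) = \frac32, \qquad j = 1, \ldots, n-1.
\end{equation}
Roughly, the sum counts the coordinates of color $j$. Color $0$ has no equation of its own.

By a \emph{cell} we mean a closed cube of side $\frac12$ of the grid $\frac12\Z^N$.

\begin{lemma}
\label{lem:cells}
The set $M$ is a smooth $n$-dimensional submanifold of $T$. Any two of its points in the same cell are joined, within $M$ and within that cell, by a path of length at most $N/2$.
\end{lemma}

\begin{proof}
On the closed unit cube centered at an integer point $(k_1, \ldots, k_N)$, the system reads
\begin{equation}
\label{eq:linear}
G_j(x) = \sum_i m_{ji}\, b(x_i-k_i) = \frac32,
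\end{equation}
where \emph{the $m_{ji}$ are integers and each variable occurs in at most one equation}. Indeed, if $k_i$ has color $j \ne 0$, then $x_i$ occurs only in $G_j$, and if $k_i$ has color $0$, then $x_i$ can occur only in $G_i$.

Let $x$ be a solution in this cube. Since $3/2$ is not an integer, for each $j$ there is an $i$ with $m_{ji} \ne 0$ and $0<b(x_i-k_i)<1$. At $x$, the derivative in $x_i$ is nonzero for $G_j$ and zero for the other equations. So the differentials $dG_j$ are independent, and $M$ is a submanifold.

Every cell is an orthant of such a cube. On the cell, the substitution $s_i = b(x_i-k_i)$ is a homeomorphism onto $[0,1]^N$, monotone in each coordinate, and it makes~\eqref{eq:linear} linear. Join two solutions by a straight segment in the coordinates $s_i$. This path stays in $M$, and each $x_i$ is monotone along it, so its length is at most $N/2$.
\end{proof}

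\subsection{Width estimates}

Give $M$ the induced Riemannian metric. Its distances are no smaller than those of $T$.

\begin{lemma}
\label{lem:pigeonhole}
If $B \subset M$ has diameter at most $R-1$, then there is a color $j$ such that every point of $B$ has at most one coordinate in $j+n\Z$.
\end{lemma}

\begin{proof}
Suppose first that $w(x_j) \ge 0$ throughout $B$ for some $1 \le j \le n-1$. Then $\sum_i h_j(x_i) \le 3/2$ on $B$. Two of the terms cannot both equal $1$, so this $j$ works.

Otherwise each of $w(x_1), \ldots, w(x_{n-1})$ is negative somewhere on $B$. Points at which $w$ has opposite signs are more than $R-1$ apart, so all these functions are $\le 0$ throughout $B$. Thus $\sum_i h_j(x_i) \ge 3/2$ on $B$ for $j = 1, \ldots, n-1$, and every point of $B$ has at least two coordinates of each nonzero color. At most one of its $2n-1$ coordinates is left for color $0$, so $j=0$ works.
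\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Local width.} Let $B \subset M$ be closed with $\diam B \le R-1$, and take $j$ from Lemma~\ref{lem:pigeonhole}. The hyperplanes $x_i \in j+n\Z$ cut $T$ into closed cubes $Q$ of side $n$, and each point of $B$ lies in at most two of them. So the connected components of the sets $M \cap Q$ cover $B$ with multiplicity at most $2$. By Lemma~\ref{lem:cells}, $M \cap Q$ is a union of at most $(2n)^N$ compact connected sets, each of diameter at most $N/2$ in $M$. It therefore has finitely many components, each of diameter at most $(2n)^N N/2$. Hence
\[
\UW_1(B) \le (2n)^{2n}.
\]

\textbf{Global width.} We have $G_j \ge 2n$ when $x_j = 0$, and $G_j \le -1$ when $x_j = R$. So $G_j - 3/2$ changes sign in direction $j$ on the cube $[0,R]^N \subset T$, whose opposite facets are at distance $R$ in $T$. By Lemma~\ref{lem:zeroset} with $m = n-1$, every finite open cover of $M$ of multiplicity at most $n$ has a member of diameter at least $R$. In particular $M$ is nonempty. Since covers of the components of $M$ combine into a cover of $M$, some component $M_0$ has
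\[
\UW_{n-1}(M_0) \ge R.
\]

Multiply all distances in $M_0$ by $2/(R-1)$. The $(n-1)$-width now exceeds $2$, while every unit ball has $1$-width at most $2(2n)^{2n}/(R-1)$. This is less than $\eps$ for large $R$.
\end{proof}

\section{Manifolds of restricted topology}
\label{sec:topology}

Nothing in this section is needed for Theorem~\ref{thm:main}.

\subsection{Tori, spheres, and balls}

The idea of repeatedly halving the dimension is taken from~\cite[Section~4.3]{bb21}. We carry it out by chaining equations like~\eqref{eq:main}. Below, ``bounded'' means bounded in terms of $n$ alone.

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Again we may assume $n \ge 2$. Put $d_r = \lfloor n/2^r \rfloor$, so that $d_r \le 2d_{r+1}+1$ and $d_\ell = 0$. Take blocks of variables $x^0 \in (\R/2R\Z)^n$ and $x^r \in [0,R]^{d_r}$ for $0<r<\ell$. Define $M$ by
\begin{equation}
\label{eq:chain}
\sum_{i=1}^{d_r} h_j(x^r_i) + 2n\, w(x^{r+1}_j) = \frac32, \qquad 0 \le r \le \ell-2, \quad 1 \le j \le d_{r+1}.
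\end{equation}
The left side is greater than $3/2$ at $x^{r+1}_j = 0$ and less than $3/2$ at $x^{r+1}_j = R$. The system has the form~\eqref{eq:linear}, which is all that the proof of Lemma~\ref{lem:cells} used. So $M$ is a closed $n$-manifold that meets cells in connected sets of bounded diameter, and Lemma~\ref{lem:zeroset} gives $\UW_{n-1}(M) \ge R$.

Replace $w(t)$ in~\eqref{eq:chain} by $w(t)-\eta t$ for a small $\eta>0$. A compact regular level set keeps its diffeomorphism type under this change. The new function has negative derivative on $[0,R]$, so the new equations determine $x^1, x^2, \ldots$ in turn as smooth functions of $x^0$. Hence $M$ is a torus.

Let $B \subset M$ be closed with $\diam B \le R-1$. Since $d_r \le 2d_{r+1}+1$, the proof of Lemma~\ref{lem:pigeonhole} gives a color $j_r$ for each block such that, throughout $B$, at most one coordinate of $x^r$ lies in $j_r+n\Z$. Thus the projection of $B$ to each block has bounded $1$-width in the flat metric. The product of the corresponding $\ell$ maps to graphs shows that $B$ has bounded $\ell$-width in the flat metric. So $B$ has a finite closed cover of multiplicity at most $\ell+1$, each member of which lies in a union $K$ of boundedly many cells. Splitting each member along the components of $M \cap K$ shows that $\UW_\ell(B)$ is bounded in the metric of $M$ too. Rescaling as before settles the case of the torus.

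For the sphere, take $(x^0,z) \in [0,R]^n \times [-\frac12,\frac12]$ instead, and add the equation
\[
2b(z) - 2\sum_{i=1}^n |w(x^0_i)| = \frac32 .
\]
The enlarged system still has the form~\eqref{eq:linear}. The new left side equals $2$ at the center of the box and is $\le 0$ on its boundary. It is nonincreasing along rays from the center, with negative derivative where it equals $3/2$. So the new equation defines a smooth sphere, and the same perturbation of~\eqref{eq:chain} shows that $M$ is diffeomorphic to it. The local estimate is unchanged because $z$ is bounded. For the global one, fix $z>0$ with $b(z) = 3/4$ and restrict $x^0$ to $[\frac12,R-\frac12]^n$. The new equation then holds identically, and Lemma~\ref{lem:zeroset} gives $\UW_{n-1}(M) \ge R-1$.

For the ball, take the half $z \ge 0$. Its boundary is cut out transversally, since all derivatives in $z$ vanish at $z=0$. The paths of Lemma~\ref{lem:cells} stay in their cells, so both estimates hold in the length metric of this half.
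\end{proof}

\subsection{Small first Betti number}

As in~\cite[Section~3]{bb21}, which follows~\cite{gromov83, guth05}, we use the distance from a point and loops made from minimizing geodesics. We detect these loops by closed $1$-forms of small support. Compare the use of dual cycles in~\cite[Section~2]{abg} and of cocycles dual to fibers in~\cite[Section~3]{bb22}.

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
Put $\delta = 1/15$, fix $p \in M$, and let $f = \dist(p,\cdot)$. The components of the annuli $\{|f-r|<\delta\}$, $r \in \delta\Z$, form an open cover of multiplicity at most $2$. Suppose that one of them, $A$, has diameter greater than $12\delta(\beta+1)$. Then $r>5\delta$, and by connectedness $A$ contains points $x_0, \ldots, x_{\beta+1}$ at pairwise distances at least $12\delta$. Let $g_i$ be a minimizing geodesic from $p$ to $x_i$, and let $q_i$ be its point with $f(q_i) = r-3\delta$.

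Fix $i$. Cover the open unit ball about $q_i$ by finitely many open sets $U$ of diameter less than $\delta$, with multiplicity at most $2$, and take a smooth subordinate partition of unity. Let $\psi$ be the sum of its functions over those $U$ that meet $\{f \ge f(q_i)\}$. Then $\psi=1$ where $f \ge f(q_i)$, and $\psi=0$ where $f \le f(q_i)-\delta$. Near a point covered only once, $\psi$ is constant. So the support of $d\psi$ splits into relatively closed parts lying in the pairwise disjoint open sets $U \cap V$, $U \neq V$. A part that meets $g_i$ does so within $\delta$ of $q_i$; it therefore lies in the open $2\delta$-ball about $q_i$ and is compact. Let $\omega_i$ equal $d\psi$ on these parts and zero elsewhere. This is a smooth closed $1$-form on $M$ with $\int_{g_i}\omega_i = 1$.

On the support of $\omega_i$ we have $r-5\delta<f<r-\delta$, so the support misses $A$. It also misses $g_j$ for $j \ne i$, since a common point would be less than $6\delta$ from both $x_i$ and $x_j$. For $1 \le j \le \beta+1$, form a loop from $g_j$, a path in $A$ from $x_j$ to $x_0$, and $g_0$ reversed. The periods of $\omega_1, \ldots, \omega_{\beta+1}$ over these loops form the identity matrix, contradicting $\dim H^1(M;\R) = \beta$. Hence $\UW_1(M) \le 12\delta(\beta+1) = \frac45(\beta+1)$.
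\end{proof}

\section{Open problems}

We do not settle the two questions of~\cite[Section~5]{bb21}, which concern the sharpness of Theorems~\ref{thm:ball} and~\ref{thm:betti}. Both estimates of Section~\ref{sec:main} also hold for the distance function of the ambient torus, which suggests one more.

\begin{question}
Given $n$, what is the least $N$ such that, for every $\eps>0$, some flat $N$-torus contains a compact set that has, in the ambient metric, $(n-1)$-width at least $1$ and unit balls of $1$-width less than $\eps$? The system~\eqref{eq:main}, like the construction of~\cite{bb21}, gives $N \le 2n-1$.
\end{question}

\end{document}
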